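# Enlarging Euclidean polyhedra into bouquets of spheres of comparable measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2\le d<n$ and $n\ge4$. We prove that every $d$-dimensional polyhedron in $\mathbb R^n$ lies in another one which has the homotopy type of a bouquet of spheres and whose Hausdorff measure is at most $C(n)$ times larger. For $n=3$ we obtain an inclusion that factors through a bouquet. It follows that Plateau's problems for sets with integer and with rational coefficients have comparable infima, in every dimension and codimension. For $d\ge3$ both are comparable to the infimum over deformations. For $d=2$ the deformation problem is determined up to a constant by finite coverings, and an algorithm solves it up to a constant.

## 1. Introduction

Our main result is Theorem 1, the bouquet theorem. In substance it says:

> Let $2\le d<n$ and $n\ge4$. Every $d$-dimensional polyhedron $E\subset\mathbb R^n$ is contained in a $d$-dimensional polyhedron $E'$ which is homotopy equivalent to a bouquet of spheres and satisfies $\mathcal H^d(E')\le C\,\mathcal H^d(E)$. The constant $C$ depends only on $n$.

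For $d=2$ this means that $\pi_1(E')$ is free, although every finitely presented group occurs as $\pi_1(E)$ in $\mathbb R^4$ [Cur62]. For $d\ge3$ it means that all the torsion of $H_{d-1}(E;\mathbb Z)$ can be destroyed at once, at a price independent of its order. Spheres of dimension $d-1$ cannot be avoided, as a thin ribbon along a circle shows. The difficulty is that $E$ may carry topology at arbitrarily many scales, and treating the scales separately costs a multiple of $\mathcal H^d(E)$ for each one.

The motivation is the minimization of $\mathcal H^d$ in classes of sets stable under deformation, for which Feuvrier [Feu08] built his complexes of uniform rotundity. Many such classes are attached to one boundary [Dav14], and we ask how much the choice matters.

Let $N$ be a compact connected oriented piecewise linear (PL) $d$-manifold with boundary, and let $\gamma\colon\partial N\to\mathbb R^n$ be Lipschitz. Consider the infimum of $\mathcal H^d(E)$ over three classes:

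- $m(\gamma)$, over the images $E=f(N)$ of Lipschitz extensions of $\gamma$;
- $m_{\mathbb Z}(\gamma)$, over the supports of Lipschitz singular integer chains with boundary $\gamma_\#[\partial N]$;
- $m_{\mathbb Q}(\gamma)$, over the compact sets $E\supset\gamma(\partial N)$ such that $\gamma_*[\partial N]=0$ in the Čech group $\check H_{d-1}(E;\mathbb Q)$, in the manner of Reifenberg [Rei60].

Clearly $m_{\mathbb Q}\le m_{\mathbb Z}\le m$. Theorem 2 gives the reverse inequalities
$$m_{\mathbb Z}\le C\,m_{\mathbb Q}\quad(d\ge2),\qquad m\le C\,m_{\mathbb Q}\quad(d\ge3).$$
The second is false for $d=2$: the commutator of the two loops of a planar figure eight has $m_{\mathbb Z}=0<m$ when $N$ is a disc. It becomes true if homology is replaced by finite coverings, which Brakke [Bra95] used to model soap films. Theorem 3 turns this into an algorithm, even though the competitors can have unsolvable word problem.

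The closest earlier results concern mass, which counts multiplicity. L. C. Young [LCY63], Morgan [Mor84] and White [Whi84] found curves whose multiples bound unexpectedly little area. R. Young [You18] proved that the least mass bounded by a cycle $T$ is at most $c(\nu,n)$ times the least mass bounded by $\nu T$, and asked what happens for large $\nu$. The comparison of real and integral filling masses is the subject of the recent preprint [NIF26]. Mass inequalities do not give our theorem. A small set may carry only chains of enormous multiplicity, each homology class needs its own filling, and chains do not see the fundamental group.

We borrow from [You18] the strategy of repeatedly simplifying a set at the smallest scale where it fails to be quasiminimal, and of using uniform rectifiability below that scale. The regularity theory is due to David and Semmes [DS93, DS00] and David [Dav19]. The new ingredients are a contraction lemma for sets, a homotopical replacement for the subtraction of cycles, and a perforation argument which removes the topology that the construction itself creates.

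The paper is organized as follows.

Section 2 introduces compressible maps and recalls two ways of projecting onto a grid. It ends with the contraction lemma (Lemma 4), which contracts the $(d-1)$-skeleton of a cubical set at a cost determined by the cubes where the set is far from convex.

Section 3 proves Theorem 1. We treat cubical sets by induction on their measure (Lemma 7), pass to general polyhedra, and then perforate (Lemma 9). The last step does not apply in $\mathbb R^3$, where we prove only that the inclusion factors through a bouquet.

Section 4 contains the applications to Plateau's problem.

## 2. Compressible maps and dyadic complexes

Throughout, $2\le d<n$, and $C$ denotes constants that depend only on $n$. We write $|A|=\mathcal H^d(A)$, normalized so that a unit $d$-cube has measure $1$. Balls are Euclidean. Distances, diameters and the closed neighbourhoods $N_t(A)$ refer to the maximum norm. Maps are continuous.

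A *$d$-polyhedron* is a finite union of simplices of dimension at most $d$. A *bouquet* is a finite wedge of spheres of dimensions $d-1$ and $d$. The *$s$-grid* is the complex of the cubes $sz+[0,s]^n$, $z\in\mathbb Z^n$, and their faces. We write $X^{(k)}$ for the $k$-skeleton of $X$.

To *complete* a $d$-polyhedron in $\mathbb R^n$ is to add to it the $(d-1)$-skeleton of a triangulated cube of which it is a subcomplex. This makes it $(d-2)$-connected and does not change its measure.

### 2.1. Compressible maps

**Definition 1 (Compressibility).** Let $X$ be a finite cell complex. For maps $f,g\colon X\to Y$, write $f\sim g$ if they are homotopic on $X^{(d-1)}$. We call $f$ *compressible* if $f\sim j\circ q$ for some maps $q\colon X\to G$ and $j\colon G\to Y$, where $G$ is a finite complex of dimension at most $d-1$.

By cellular approximation, these notions do not depend on the cell structure. They are preserved by composition on either side.

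**Lemma 1 (Cells of low dimension).** *Let $X$ be obtained from a subcomplex $X_0$ by attaching cells of dimension at most $d-1$. If $f\colon X\to Y$ is compressible on $X_0$, then it is compressible.*

*Proof.* Write $f|_{X_0}\sim j_0q_0$ with $q_0\colon X_0\to G_0$ cellular. The complex $G=G_0\cup_{q_0}X$ has dimension at most $d-1$ and comes with a map $q\colon X\to G$. The homotopy from $f$ to $j_0q_0$ on $X_0^{(d-1)}$ extends to a homotopy of $f$ on $X^{(d-1)}$. Its final map and $j_0$ together define $j\colon G\to Y$, and $f\sim jq$. ∎

### 2.2. Projections onto grids

The first projection controls dimensions.

**Lemma 2 (Cellular approximation).** *Let $X$ be a finite simplicial complex, $g\colon X\to\mathbb R^n$ a map and $s>0$. There are a subdivision of $X$ and a map $g'$ with the following property. For each $k$-simplex $\tau$ and each interior point $x$ of $\tau$, the set $g'(\tau)$ lies in the $k$-skeleton of the smallest face of the $s$-grid containing $g(x)$.*

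*Proof.* Take a simplicial approximation of $g$ with values in the barycentric subdivision of the grid. Compose it with a map that sends each $k$-simplex of that subdivision into the $k$-skeleton of the smallest face containing it. Such a map exists by induction on $k$, because the $k$-skeleton of a cube is $(k-1)$-connected. ∎

The second projection controls measures. We need it for cubes of different sizes.

**Definition 2 (Dyadic complexes).** Consider a locally finite tiling of $\mathbb R^n$ by dyadic cubes. Its *cells* are the faces of tiles that contain no smaller face of a tile of the same dimension.

Suppose that a tile $R$ meets the relative interior of a face $\sigma$ of larger side. The dyadic ancestor of $R$ with the same side as $\sigma$ has $\sigma$ as a face, and it is a union of smaller tiles. So $\sigma$ is a union of smaller faces of its own dimension. It follows that every face is a union of cells, and that distinct cells have disjoint relative interiors. Thus the cells form a complex $\mathcal S$.

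**Lemma 3 (Federer–Fleming projection).** *There is $C_0\ge1$, depending only on $n$, with the following property. For every such $\mathcal S$ and every compact $K$ with $|K|<\infty$, there are a map $\phi\colon K\to\mathbb R^n$ and a finite union $K^*$ of $d$-cells such that*
$$K^*\subset\phi(K)\subset K^*\cup\mathcal S^{(d-1)},\qquad |K^*|\le|K\cap\mathcal S^{(d)}|+C_0\,|K\setminus\mathcal S^{(d)}|.$$
*Moreover $\phi(K\cap\sigma)\subset\sigma$ for each cell $\sigma$, and $\phi$ is the identity on every $d$-cell contained in $K$.*

*Proof.* This is the classical construction [DS00, Proposition 3.1]. For $k=n,\dots,d+1$, project the part of the current set lying in each open $k$-cell radially onto the boundary of that cell. The centre $c$ is taken in the middle half of the cell and off the set. Since $|x-c|^{-d}$ is locally integrable in dimension $k$, some choice of $c$ multiplies the measure by at most $C$.

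Let $K^*$ be the union of the $d$-cells which are then entirely covered. In every other $d$-cell, project radially from an interior point that is not covered. ∎

### 2.3. Contraction of a cubical set

Fix an integer $\lambda\ge2$, to be chosen in terms of $n$ in the next proof, and put $s_j=\lambda^j$. A cube of *level* $j\ge0$ is an $n$-cube $R$ of the $s_j$-grid. We write $s(R)=s_j$ and $\widehat R=N_{2s_j}(R)$.

**Definition 3 (Bad cubes).** Let $B$ be a finite union of $d$-faces of the unit grid. A cube $R$ of level $j$ is *near* $B$ if $\operatorname{dist}(R,B)\le s_j$. A near cube is *good* if $j\ge1$ and
$$\operatorname{conv}(B\cap\widehat R)\subset N_{s_{j-1}}(B).$$
The other near cubes are *bad*. In particular, all near cubes of level $0$ are bad.

**Lemma 4 (Contraction).** *Let $A\subset B$ be a nonempty subcomplex of diameter at most $s_J$, where $J\ge1$. Let $\mathcal B$ be the family of bad cubes of level at most $J$ that meet $N_{9s_J}(A)$. There is a finite union $H\supset A$ of $d$-faces of the unit grid such that $A^{(d-1)}\hookrightarrow H$ is null-homotopic and*
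$$|H|\le C\sum_{R\in\mathcal B}s(R)^d.$$

*Proof.* We start from a cone and push it towards $B$, one level at a time. The parts that cannot be pushed are left behind and paid for. What matters is that the seam between these parts and the rest stays $(d-1)$-dimensional.

Put $A_0=A^{(d-1)}$, and let $U_j$ be the union of the near cubes of level $j$. For $j=J,\dots,0$ we construct:

- a contractible abstract $d$-polyhedron $D_j$, the union of two subpolyhedra $V_j$ and $W_j$, with a copy of $A_0$ in $V_j$;
- a family of $m_j$ *marked* cubes of level $j$, the union of whose $(d-1)$-skeleta is denoted by $Z_j$;
- a finite union $H_j$ of unit $d$-faces, and a map $f_j\colon D_j\to\mathbb R^n$.

They will satisfy the following conditions.

1. The set $f_j(V_j)$ lies in $U_j$, and within distance $s_J+4\sum_{j<i\le J}s_i\le9s_J$ of $A$.
2. $\|f_j(x)-x\|\le s_j$ for $x\in A_0$.
3. $f_j(W_j)\subset H_j$.
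4. The seam $F_j=V_j\cap W_j$ has dimension at most $d-1$, and $f_j(F_j)\subset Z_j$.

At level $J$, let $V_J$ be the cone over $A_0$, mapped linearly with its apex at a point of $A$. Take $W_J=H_J=\emptyset$ and $m_J=0$. Now suppose that level $j\ge1$ has been constructed.

*Pushing towards $B$.* For each vertex $v$ of a near cube of level $j$, choose $p(v)\in B$ within $2s_j$ of $v$. Extend $p$ multilinearly to each near cube. Then $p$ is $C$-Lipschitz on each near cube $R$, moves points by at most $2s_j$, and maps $R$ into $\operatorname{conv}(B\cap\widehat R)$.

Let $X$ be $V_j$ with a cylinder $A_0\times[0,1]$ attached along $A_0\times\{0\}$. The free end of the cylinder is the new copy of $A_0$. Define $g=p\circ f_j$ on $V_j$. On the cylinder, let $g$ be the linear homotopy from $p(f_j(x))$ to $x$. By conditions 1 and 2, every point of $g(X)$ lies in $\operatorname{conv}(B\cap\widehat R)$ for some near cube $R$ that meets $f_j(V_j)$.

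Attach a second cylinder $F_j\times[0,1]$ to $X$ along $F_j\times\{0\}$. Extend $g$ to it by the linear homotopy from $p\circ f_j$ to $f_j$. Apply Lemma 2 with $s=s_{j-1}$ to obtain $g'$ on $X\cup(F_j\times[0,1])$.

Finally, prolong the second cylinder to $F_j\times[0,2]$ and attach $W_j$ to its far end. The result $D_{j-1}$ is homotopy equivalent to $D_j$, hence contractible. Define $f_{j-1}$ to be $g'$ where $g'$ is defined, $f_j$ on $W_j$, and the linear homotopy between them on $F_j\times[1,2]$. This last homotopy stays in $Z_j$, because $Z_j$ is a subcomplex of the $s_{j-1}$-grid.

*The new seam.* Mark the cubes of level $j-1$ that meet $p(Z_j\cap U_j)$, and those that meet $\widehat R$ for some $R\in\mathcal B$ of level $j$. Let $M$ be their union. By Lemma 2 and the definition of good cubes, $g'$ maps each simplex of $X$ into $U_{j-1}$ or into $M$. It maps $F_j\subset X$ into $M$.

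Let $W'$ consist of the simplices of $X$ mapped into $M$, and put
$$W_{j-1}=W'\cup(F_j\times[0,2])\cup W_j.$$
Let $V_{j-1}$ consist of the $d$-simplices of $X$ not in $W'$, together with all simplices of $X$ of lower dimension mapped into $U_{j-1}$. This is a subcomplex, and it contains the new copy of $A_0$.

The two parts cover $D_{j-1}$. Their intersection $V_{j-1}\cap W'$ has dimension at most $d-1$, so Lemma 2 shows that it is mapped into $Z_{j-1}$. This is condition 4. Conditions 1 and 2 follow from the description of $g(X)$ and from $\|g'-g\|\le s_{j-1}$.

For condition 3, obtain $H_{j-1}$ by adding to $H_j$ the $d$-skeleta of the cubes of level $j-1$ that are marked or meet $N_{2s_j}(Z_j)$. Then
$$|H_{j-1}|\le|H_j|+C\,(m_{j-1}+\lambda^nm_j)\,s_{j-1}^d.\tag{1}$$

*Counting.* Let $b_j$ be the number of cubes of level $j$ in $\mathcal B$. Each face of $Z_j\cap U_j$ splits into at most $\lambda^{d-1}$ pieces of side $s_{j-1}$. The image of each piece under $p$ meets at most $C$ cubes of level $j-1$. Hence
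$$m_{j-1}\le C_1\lambda^{d-1}m_j+C\lambda^nb_j,$$
where $C_1$ does not depend on $\lambda$. Fix $\lambda\ge2C_1$. Then
$$m_{j-1}s_{j-1}^d\le\tfrac12\,m_js_j^d+C\,b_js_j^d,$$
so $\sum_jm_js_j^d\le C\sum_jb_js_j^d$. By (1), the same bound holds for $|H_0|$.

Let $H$ be the union of $H_0$ and the $d$-skeleta of the cubes of level $0$ in $\mathcal B$. It contains $A$ and $f_0(D_0)$, so $f_0|_{A_0}$ is null-homotopic in $H$. For $x\in A_0$, the point $f_0(x)$ lies in the smallest unit face containing $x$. Thus $f_0|_{A_0}$ is homotopic in $H$ to the inclusion. ∎

## 3. Enlargement into a bouquet

We can now state the main theorem in full.

**Theorem 1 (Bouquet).** *Let $2\le d<n$. There is a constant $C$, depending only on $n$, such that every $d$-polyhedron $E\subset\mathbb R^n$ is contained in a $d$-polyhedron $E'\subset\mathbb R^n$ with the following properties.*

1. *$|E'|\le C|E|$, and the inclusion $E\hookrightarrow E'$ is homotopic to a map that factors through a bouquet.*
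2. *If $n\ge4$, then $E'$ is itself homotopy equivalent to a bouquet.*

### 3.1. Reductions

In this subsection $E$ is a nonempty finite union of $d$-faces of the unit grid, and $C_0$ is the constant of Lemma 3.

**Definition 4 (Reductions).** Let $h>0$. A *reduction of $E$ at scale $r$* is a Lipschitz map $\varphi\colon E\to\mathbb R^n$ such that the set $W=\{x\in E:\varphi(x)\ne x\}$ and its image both lie in one closed ball of radius $r$, and
$$|W|>C_0\,|\varphi(W)|+hr^d.$$

A set with no reduction at scales below $\delta$ is a generalized quasiminimal set in David's sense. We use the following result [Dav19, Definition 2.3, Proposition 4.1 and Theorem 6.1], in the case without boundary constraints. It extends the case $h=0$ treated in [DS00].

**Property 1 (David).** *There are $h\in(0,1]$ and $C$, depending only on $n$, such that the following holds. Suppose that $E$ has no reduction at scales below $\delta$. Then, for $x\in E$ and $0<t<\delta/C$,*
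$$C^{-1}t^d\le|E\cap B(x,t)|\le Ct^d.$$
*Moreover $E\cap B(x,t)$ contains a closed set of measure at least $C^{-1}t^d$ which is $C$-bilipschitz equivalent to a subset of $\mathbb R^d$.*

Fix this $h$. Since $|E|<\infty$, the lower bound shows that $E$ has a reduction at some scale. We can therefore choose a reduction $\varphi$, in a ball $\overline B(x_0,r)$, such that either $r\le1$ or $E$ has no reduction at scales below $r/2$. Put $\rho=\max(r,1)$.

**Lemma 5 (Packing).** *For all $K\ge1$ and $\varepsilon>0$ there is $C'=C'(n,K,\varepsilon)$ such that $|E\cap N_{K\rho}(x_0)|\le C'\rho^d$ and*
$$\sum_Rs(R)^d\le C'\rho^d.$$
*The sum is over the cubes $R$ of all levels which meet $N_{K\rho}(x_0)$, have side $s=s(R)\le K\rho$, and satisfy*
$$\operatorname{conv}\big(E\cap N_{3s}(R)\big)\not\subset N_{\varepsilon s}(E).\tag{2}$$

*Proof.* If $\rho=1$, only boundedly many faces and cubes are involved. Otherwise Property 1 applies with $\delta=\rho/2$, and the first bound follows by a covering argument.

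For the second, cover the relevant part of $E$ by boundedly many balls $B(x,t/2)$, where $x\in E$ and $t$ is a small fixed multiple of $\rho$. There are only boundedly many cubes of side comparable to $\rho$. So it suffices to consider the cubes much smaller than $t$ for which $N_{3s}(R)$ meets $E\cap B(x,t/2)$, for one such $x$.

We localize $E$ in the usual way. Put $G_0=E\cap B(x,t)$ and
$$G_{k+1}=\bigcup_{y\in G_k}E\cap B(y,2^{-k-1}t).$$
Let $\widetilde E$ be the closure of $\bigcup_kG_k$, together with a $d$-plane at Euclidean distance $3t$ from $x$. Each point of that closure is within $2^{-k}t$ of $G_k$. By Property 1, $\widetilde E$ is therefore Ahlfors regular and has big bilipschitz pieces at every scale. It agrees with $E$ in $B(x,t)$.

By [DS93, Theorems I.1.57 and I.2.4], such a set satisfies the bilateral weak geometric lemma, which says the following. Call $(y,u)\in\widetilde E\times(0,\infty)$ *$\eta$-flat* if there is a $d$-plane $P$ such that, inside $B(y,u)$, each of $P$ and $\widetilde E$ lies within $\eta u$ of the other. Then the pairs with $y\in B(x,t)$ and $u<t$ that are not $\eta$-flat have measure at most $C(n,\eta)t^d$ for $d\mathcal H^d(y)\,du/u$.

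If $(y,u)$ is $\eta$-flat, the convex hull of $\widetilde E\cap B(y,u/2)$ lies within $2\eta u$ of $\widetilde E$. Take $\eta$ small in terms of $n$ and $\varepsilon$. Then (2) prevents $\eta$-flatness for all $y\in E\cap N_{4s}(R)$ and $20\sqrt n\,s\le u\le40\sqrt n\,s$. These pairs have measure at least $s^d/C$, and each pair arises from boundedly many cubes. Summing gives the bound. ∎

**Lemma 6 (One step).** *There are a finite union $E_1$ of unit $d$-faces, a cube $Q$ with integer vertices, a map $\theta\colon E\to\mathbb R^n$ and a finite union $H$ of unit $d$-faces with the following properties. Here $S$ is the $(d-1)$-skeleton of the unit grid in $Q$, and $A=(E\cup E_1)\cap Q$.*

1. *$\theta(E)\subset E_1\cup S$ and $\theta(E\cap Q)\subset Q$.*
2. *The set $E\setminus\operatorname{int}Q$ lies in $E_1$, and $\theta$ is the identity on it.*
3. *$A$ is nonempty, $A\subset H$, and $A^{(d-1)}\hookrightarrow H$ is null-homotopic.*
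4. *$|E_1|<|E|$ and $|H|\le C(|E|-|E_1|)$.*

*Proof.* Tile $\mathbb R^n$ by the dyadic cubes that are maximal among those of side $\ell\ge1$ for which either $\ell=1$ or the distance to $E$ is at least $\ell$. Every point of a tile of side $\ell$ is within $4\ell$ of $E$. The tiles meeting $E$ have side $1$, so the faces of $E$ are cells.

Apply Lemma 3 to $K=\varphi(E)=(E\setminus W)\cup\varphi(W)$. Put $E_1=K^*$ and $\theta=\phi\circ\varphi$. Then
$$|E_1|\le|E\setminus W|+C_0|\varphi(W)|<|E|-hr^d.$$
Both measures are integers, so
$$|E|-|E_1|\ge h\rho^d.\tag{3}$$

Choose $Q$ of side at most $C\rho$, containing in its interior all the tiles that meet $\overline B(x_0,r)$. The $d$-faces of $E$ that miss $W$ are fixed by $\theta$ and belong to $E_1$. The other faces and their images lie in $\operatorname{int}Q$. This gives properties 1 and 2.

Let $L$ be the union of the $d$-cells of $E_1$ not contained in $E$. Since $|E_1|<|E|$, we have
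$$|L|\le|E\setminus E_1|\le|E\cap Q|\le C\rho^d.$$
Apply Lemma 4 to $A\subset B=E\cup L$, with $s_J\le C\rho$. This gives $H$ and property 3. In view of (3), it remains to show that $\sum_{R\in\mathcal B}s(R)^d\le C\rho^d$.

The cubes of level $0$ contribute at most $C\rho^d$, by Lemma 5 and the bound on $|L|$. Let $R\in\mathcal B$ have side $s>1$. There are three cases.

*(i) Every $d$-cell of $L$ meeting $\widehat R$ has side at most $s/(8\lambda)$.* Then $B\cap\widehat R$ lies within $s/(2\lambda)$ of $E\cap N_{3s}(R)$. Since $R$ is bad, (2) holds with $\varepsilon=1/(2\lambda)$. Lemma 5 bounds the contribution of these cubes.

*(ii) $\widehat R$ meets a $d$-cell of $L$ whose side $\ell$ satisfies $s/(8\lambda)<\ell<100s$.* Each cell gives boundedly many such cubes. They contribute at most $C\ell^d$.

*(iii) $\widehat R$ meets a $d$-cell $\sigma$ of $L$ of side $\ell\ge100s$.* Then $\widehat R$ is at distance at least $\ell/2$ from $E$. So all the cells meeting $\widehat R$ are unions of faces of the $(\ell/8)$-grid. Since $\sigma\cap\widehat R$ is convex and $R$ is bad, $\widehat R$ meets another $d$-cell $\sigma'$.

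The diameter of $\widehat R$ is $5s<\ell/8$. Arguing coordinate by coordinate, we find a point of $\sigma\cap\sigma'\subset\partial\sigma$ in $\widehat R$. For given $\sigma$ and $s$, there are therefore at most $C(\ell/s)^{d-1}$ such cubes. Summing over $s$ gives at most $C\ell^d$.

Cases (ii) and (iii) together contribute at most $C|L|\le C\rho^d$. ∎

### 3.2. Compression in the unit grid

**Lemma 7 (Cubical compression).** *Every finite union $E$ of unit $d$-faces is contained in another one, $E'$, such that $|E'|\le C|E|$ and $E\hookrightarrow E'$ is compressible.*

*Proof.* We argue by induction on the integer $|E|$, with the constant of Lemma 6(4). The empty set is trivial. Otherwise, apply Lemma 6, let $E_1'$ be given by the induction hypothesis, and put $E'=E_1'\cup H$. Then $E\subset E_1\cup A\subset E'$, and
$$|E'|\le C|E_1|+C(|E|-|E_1|)=C|E|.$$

Let $\widehat A$ be $A$ with a cone attached over $A^{(d-1)}$. It is $(d-1)$-connected. By Lemma 6(3), the inclusion $A\hookrightarrow H$ extends to a map $a\colon\widehat A\to H$.

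Put $X=E_1\cup S$. The inclusion $E_1\cap Q\to\widehat A$ extends to a map $\widehat\psi\colon X\cap Q\to\widehat A$, because $\widehat A$ is $(d-1)$-connected. Define $\psi\colon X\to E'$ as the inclusion on $E_1$ and as $a\circ\widehat\psi$ on $X\cap Q$. By the induction hypothesis and Lemma 1, $\psi$ is compressible. Hence so is $\psi\circ\theta$.

Now compare two maps $E\cap Q\to\widehat A$: the inclusion and $\widehat\psi\circ\theta$. They agree on $E\cap\partial Q$. Since $\widehat A$ is $(d-1)$-connected, they are homotopic on the $(d-1)$-skeleton, relative to its intersection with $\partial Q$. Compose this homotopy with $a$, and extend it by the constant homotopy outside $Q$. This shows that the inclusion $\iota\colon E\to E'$ satisfies $\iota\sim\psi\circ\theta$. So $\iota$ is compressible. ∎

### 3.3. Compression of arbitrary polyhedra

**Lemma 8 (Passage to a grid).** *Let $\Gamma\subset\mathbb R^n$ be a $(d-1)$-polyhedron. For $0<\varepsilon\le1$ there is a $d$-polyhedron $Y\supset\Gamma$ with $|Y|\le c(\Gamma)\varepsilon$ and the following property.*

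*For every compact $E\supset\Gamma$ with $|E|<\infty$, there are a finite subcomplex $K$ of the $d$-skeleton of the $\varepsilon$-grid and a map $\phi\colon E\to K$ such that $|K|\le C_0|E|$, $K\subset N_\varepsilon(E)$, and $\phi|_\Gamma$ is homotopic in $Y$ to the inclusion.*

*Proof.* Subdivide a fixed triangulation of $\Gamma$ regularly, so that its edges have length comparable to $\varepsilon$ and at most $\varepsilon$. Let $P$ consist of its vertices and the points of $\varepsilon\mathbb Z^n\cap N_\varepsilon(\Gamma)$. Let $\mathcal R$ be the abstract simplicial complex of the subsets of $P$ of diameter at most $2\varepsilon$. It has $O(\varepsilon^{1-d})$ simplices. So the affine image $Y$ of $\mathcal R^{(d)}$ has measure $O(\varepsilon)$.

Lemma 3, rescaled to the $\varepsilon$-grid, gives $\phi$. Let $K$ be the smallest subcomplex containing $\phi(E)$. Triangulate the grid without new vertices. Then both $\phi|_\Gamma$ and the inclusion lift to maps $\Gamma\to\mathcal R^{(d)}$.

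For each $x$, the two lifts lie in a common simplex of $\mathcal R$, since all the vertices involved are within $\varepsilon$ of $x$. So the lifts are homotopic in $\mathcal R$. As $\dim\Gamma\le d-1$, they are homotopic in $\mathcal R^{(d)}$. ∎

*Proof of Theorem 1(1).* If $|E|=0$, the completion of $E$ is homotopy equivalent to a wedge of $(d-1)$-spheres, and both parts of the theorem hold.

Otherwise, apply Lemma 8 to $\Gamma=E^{(d-1)}$, with $\varepsilon$ so small that $|Y|\le|E|$. By Lemmas 7 and 1, there is a cubical $d$-polyhedron $K'\supset K$ such that $|K'|\le C|E|$ and $K\hookrightarrow K'$ is compressible. Let $E'$ be a completion of $E\cup Y\cup K'$. Then $|E'|\le C|E|$. The inclusion $\iota\colon E\to E'$ satisfies $\iota\sim\phi$, so it is compressible. Write $\iota\sim jq$, with $q\colon E\to G$.

Since $E'$ is $(d-2)$-connected, $j$ extends over a cone attached to $G^{(d-2)}$. We may therefore take $G$ to be a wedge of $(d-1)$-spheres.

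By homotopy extension, $\iota$ is homotopic to a map equal to $jq$ on $E^{(d-1)}$. This map factors through the complex obtained by attaching the $d$-cells of $E$ to $G$ along $q|_{E^{(d-1)}}$. The attaching maps are null-homotopic in $G$, because $q$ is defined on all of $E$. So this complex is homotopy equivalent to a bouquet. ∎

If $E$ has rational vertices, this construction can be carried out with rational vertices throughout.

### 3.4. Perforation

The faces we have added may create new torsion or new relations. We remove all their relations by punching holes in them. We then restore, at almost no cost, only the relations we want.

**Lemma 9 (Perforation).** *Suppose $n\ge d+2$. Let $E\subset E'$ be $d$-polyhedra in $\mathbb R^n$ whose inclusion is compressible. For every $\eta>0$, there is a $d$-polyhedron $E''\supset E$ which is homotopy equivalent to a bouquet and satisfies $|E''|\le|E'|+\eta$.*

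*Proof.* Call a finite connected complex of dimension at most $d$ *free* if its fundamental group is free, when $d=2$, or if its group $H_{d-1}(\,\cdot\,;\mathbb Z)$ is free abelian, when $d\ge3$. We use two facts.

First, a connected complex obtained from a free one by attaching cells of dimension at most $d-1$ is free. For $d=2$ we take a free product with a free group. For $d\ge3$ we use the exact sequence of the pair, whose relative homology is zero in degree $d$ and free in degree $d-1$.

Second, a free $(d-2)$-connected complex is homotopy equivalent to a bouquet. For $d=2$ this is [Wal65, Proposition 3.3]. For $d\ge3$ it follows from the theorems of Hurewicz and Whitehead.

By completion, it therefore suffices to find a free polyhedron containing $E$, of measure at most $|E'|+\eta$.

*The relations to keep.* Complete $E'$ using a triangulation in which $E$ is a subcomplex, and add the same $(d-1)$-skeleton to $E$. The inclusion $\iota$ remains compressible by Lemma 1. As above, $\iota\sim jq$, where $q$ maps $E$ to a wedge of $(d-1)$-spheres.

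Put $\pi=\pi_{d-1}(E)$ and $\Lambda=\ker q_*$. The quotient $\pi/\Lambda$ is free of finite rank (free abelian if $d\ge3$). So $\Lambda$ is normally generated by finitely many elements $w_1,\dots,w_k$. They all vanish in $E'$.

*Punching holes.* Remove a small open $d$-simplex, called a hole, from the interior of each $d$-simplex of $E'$ not contained in $E$. The resulting polyhedron $X$ deformation retracts onto $E$. The kernel of $\pi_{d-1}(X)\to\pi_{d-1}(E')$ is normally generated by the boundaries of the holes.

Let $T$ be the union of these boundaries and the $1$-skeleton of $X$. Each $w_i$ is thus represented by a simplicial map of a sphere into $T$, which is null-homotopic in the union of $T$ and the holes.

Attach to $X$ the simplicial mapping cones of these maps. We obtain an abstract $(d-2)$-connected $d$-polyhedron $P$ with $\pi_{d-1}(P)=\pi/\Lambda$. So $P$ is free. The null-homotopies give a PL map $u\colon P\to E'$ which is the identity on $X$ and sends the new simplices into the union of $T$ and the holes.

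Shrink the holes by a PL homeomorphism of $E'$ that fixes $E$, and transport $X$ and $u$ with it. The multiplicity of $u$ over the holes is unchanged, and $|T|=0$. We can therefore arrange that the new simplices have total measure less than $\eta/2$ under $u$, counted with multiplicity.

*General position.* Subdivide $P$ so that $u$ is affine on simplices and $X$ is a full subcomplex. Move the images of the vertices outside $X$ slightly, keeping the above total below $\eta$. Then $E\subset u(P)$ and $|u(P)|\le|E'|+\eta$.

Suppose that $y\ne y'$ and $u(y)=u(y')$. Since $X$ is full and $u$ is injective on $X$, the points $y$ and $y'$ have different barycentric coordinates at some vertex outside $X$. At such a pair, $u(y)-u(y')$ is a submersive function of the vertex positions. By Sard's theorem, for generic positions these double pairs form a set of dimension at most $2d-n\le d-2$.

So there is a subpolyhedron $\Sigma=u^{-1}(u(\Sigma))$ of dimension at most $d-2$, outside which $u$ is injective. Then $u(P)$ is homotopy equivalent to the union of $P$ and the mapping cylinder of $\Sigma\to u(\Sigma)$. This union is obtained from $P$ by attaching cells of dimension at most $d-1$. Hence $u(P)$ is free. ∎

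*Proof of Theorem 1(2).* We may assume $|E|>0$. If $n\ge d+2$, apply Lemma 9 with $\eta=|E|$ to the compressible inclusion constructed in §3.3.

If $n=d+1\ge4$, let $E'$ be a completion of $E$. By Alexander duality, $H^d(E';\mathbb Z)$ is torsion-free, and therefore so is $H_{d-1}(E';\mathbb Z)$. Thus $E'$ is free and $(d-2)$-connected.

In both cases the new polyhedron is homotopy equivalent to a bouquet, so it also satisfies part (1). ∎

## 4. Comparison of Plateau problems

We return to the notation of the introduction. When $N$ is a $2$-disc, let $\gamma^\nu$ be the loop $\gamma$ traversed $\nu$ times. Let $m_{\rm fin}(\gamma)$ be the infimum of $|E|$ over the compact sets $E\supset\gamma(\partial N)$ such that every lift of $\gamma$ to a finite covering of $E$ is closed. Clearly $m_{\rm fin}\le m$.

**Theorem 2 (Comparison).** *There is $C=C(n)$ such that, for every $N$ and every Lipschitz $\gamma\colon\partial N\to\mathbb R^n$:*

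1. *$m_{\mathbb Z}(\gamma)\le C\,m_{\mathbb Q}(\gamma)$;*
2. *if $d\ge3$, then $m(\gamma)\le C\,m_{\mathbb Q}(\gamma)$;*
3. *if $N$ is a $2$-disc, then $m(\gamma)\le C\,m_{\rm fin}(\gamma)$, and $m(\gamma)\le C\,m(\gamma^\nu)$ for every $\nu\ge1$.*

In particular, if some nonzero multiple of the boundary bounds a chain whose support has measure $a$, then $m_{\mathbb Z}\le Ca$. This is the analogue for sets of R. Young's inequality, with a constant independent of the multiple.

*Proof.* Interpolate $\gamma$ affinely on a regular subdivision of mesh $\varepsilon$. The linear homotopy between the two maps has an image of measure $O(\varepsilon)$. Attaching it to competitors shows that all the infima change by $O(\varepsilon)$. We may therefore assume that $\gamma$ is PL.

Let $E$ be a competitor of finite measure for the right-hand side. Apply Lemma 8 to $\Gamma=\gamma(\partial N)\subset E$, and then Theorem 1 to $P=K\cup Y$. We get a polyhedron $P'$ with
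$$|P'|\le C|E|+O(\varepsilon),$$
such that $P\hookrightarrow P'$ factors up to homotopy through a map $q\colon P\to G$ to a bouquet. The maps $\gamma$ and $\phi\circ\gamma$ are homotopic in $P$.

(1) By functoriality, $\gamma_*[\partial N]$ vanishes in $H_{d-1}(P;\mathbb Q)$. It is thus a torsion element of $H_{d-1}(P;\mathbb Z)$. It vanishes in $G$, and hence in $P'$. So it bounds a PL integer chain in $P'$.

(2) We use the Hurewicz theorem, as White [Whi83] did for mass. Complete $P'$. It is then $(d-2)$-connected, and in particular simply connected. The only obstruction to extending $\gamma$ to a map $N\to P'$ lies in
$$H^d\big(N,\partial N;\pi_{d-1}(P')\big)\cong H_{d-1}(P';\mathbb Z).$$
It equals $\gamma_*[\partial N]$, which is zero by the proof of (1). The extension can be made PL.

(3) The group $\pi_1(G)$ is free. If $\gamma^\nu$ is null-homotopic in $E$, then $q\gamma$ has finite order and is therefore trivial.

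Suppose instead that $E$ competes for $m_{\rm fin}$. If $q\gamma$ were nontrivial, it would have a non-closed lift to some finite covering of $G$, because free groups are residually finite. Pulling this covering back by $q\circ\phi$ would give a non-closed lift of $\gamma$ to a finite covering of $E$, which is excluded.

In both cases $\gamma$ is null-homotopic in $P'$. Letting $\varepsilon\to0$ finishes the proof. ∎

Once Plateau's problem is restricted to a finite complex, as in the scheme outlined in [Feu08], only finitely many competitors remain. One still has to recognize which of them span, and for $d=2$ this is a word problem. Theorem 1 lets us avoid solving it.

**Theorem 3 (Algorithm).** *Let $N$ be a $2$-disc and fix $n\ge3$. There is an algorithm which takes a closed polygon $\gamma\subset\mathbb R^n$ with rational vertices and a rational $\eta>0$, and returns a PL extension $f$ of $\gamma$ such that*
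$$\mathcal H^2(f(N))\le C(n)\,m(\gamma)+\eta.$$

*Proof.* Let $C_2$ be an integer for which Theorem 1 holds. Choose a rational $\varepsilon$ such that the polyhedron $Y$ of Lemma 8 satisfies $C_2|Y|<\eta/2$. Fix a cube $Q$ containing $\gamma$, and list the subcomplexes $K$ of the $2$-skeleton of the $\varepsilon$-grid that lie in $N_\varepsilon(Q)$.

For each $P=K\cup Y$, run two searches in parallel:

- for a homomorphism from the fundamental group of $P$, based on $\gamma$, to a finite group in which $\gamma$ survives;
- for a rational PL extension of $\gamma$ whose image has measure less than $C_2|P|+\eta/2$.

At least one search stops. Indeed, take $q\colon P\to G$ and the rational polyhedron $P'$ from §3.3. If $q\gamma$ is nontrivial, the first search succeeds by residual finiteness. Otherwise $\gamma$ is null-homotopic in $P'$, and the second succeeds. Return an extension of least measure among those found.

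Projection onto $Q$ does not increase measure, and the list is finite. So Lemma 8 provides a listed $K$ with $|K|\le C_0\,m(\gamma)$ such that $\gamma$ is null-homotopic in $K\cup Y$. For this $K$ only the second search can succeed. It gives an extension whose image has measure at most $C_2C_0\,m(\gamma)+\eta$. ∎

## References

[Bra95] K. Brakke. Soap films and covering spaces. *J. Geom. Anal.* 5 (1995).

[Cur62] M. L. Curtis. On 2-complexes in 4-space. In *Topology of 3-manifolds and related topics*, Prentice-Hall, 1962.

[Dav14] G. David. Should we solve Plateau's problem again? In *Advances in Analysis: The Legacy of Elias M. Stein*, Princeton University Press, 2014. arXiv:1207.4638.

[Dav19] G. David. Local regularity properties of almost- and quasiminimal sets with a sliding boundary condition. *Astérisque* 411 (2019). arXiv:1401.1179.

[DS93] G. David and S. Semmes. *Analysis of and on uniformly rectifiable sets.* Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

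[DS00] G. David and S. Semmes. Uniform rectifiability and quasiminimizing sets of arbitrary codimension. *Mem. Amer. Math. Soc.* 144, no. 687 (2000).

[Feu08] V. Feuvrier. Remplissage de l'espace Euclidien par des complexes polyédriques d'orientation imposée et de rotondité uniforme. arXiv:0812.4709.

[LCY63] L. C. Young. Some extremal questions for simplicial complexes V. The relative area of a Klein bottle. *Rend. Circ. Mat. Palermo* 12 (1963).

[Mor84] F. Morgan. Area-minimizing currents bounded by higher multiples of curves. *Rend. Circ. Mat. Palermo* 33 (1984).

[NIF26] *Normal and integral filling norms.* Preprint, arXiv:2612.18885.

[Rei60] E. R. Reifenberg. Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type. *Acta Math.* 104 (1960).

[Wal65] C. T. C. Wall. Finiteness conditions for CW-complexes. *Ann. of Math.* 81 (1965).

[Whi83] B. White. Existence of least-area mappings of $N$-dimensional domains. *Ann. of Math.* 118 (1983).

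[Whi84] B. White. The least area bounded by multiples of a curve. *Proc. Amer. Math. Soc.* 90 (1984).

[You18] R. Young. Quantitative nonorientability of embedded cycles. *Duke Math. J.* 167 (2018). arXiv:1312.0966.
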